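\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp well-posedness of the cubic Schr\"odinger equation with initial data in $W^{s,p}$ for $p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cubic Schr\"odinger equation in $\R^n$ in the variable $e^{-it\Delta}u(t)$, and determine all $n\ge1$, $1\le p<2$ and $s\in\R$ for which it is locally well posed in $W^{s,p}$. For $n\ge2$ this happens exactly when $s\ge\frac np-1$ and $p\ge\frac{2n}{n+4}$. The range obtained by Y.~Zhou was $s>n(1-\frac1p)$, $p>\frac{2n}{n+1}$. Outside our range there is norm inflation. Inside it, for $n\ge2$, global existence and scattering in $H^{n/2-1}$ imply the same properties in $W^{s,p}$.
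\end{abstract}
\textbf{Keywords:} nonlinear Schr\"odinger equation, critical regularity, normal form, norm inflation, scattering.

\section{Introduction}
The free Schr\"odinger equation $iu_t+\Delta u=0$ in $\R^n$, with datum $u_0$, is solved by
\begin{equation}\label{kernel}
u(t)=S(t)u_0=(4\pi it)^{-n/2}e^{i|x|^2/4t}*u_0 .
\end{equation}
If $p\ne2$, then $u(t)$ in general leaves $W^{s,p}$ at once, although $S(-t)u(t)$ does not move at all. Zhou \cite{Zhou} proposed to follow the latter quantity also for the nonlinear problem
\begin{equation}\label{nls}
iu_t+\Delta u=\kappa|u|^2u,\qquad u(0)=u_0,\qquad \kappa=\pm1 .
\end{equation}
(His sign convention differs from ours by a complex conjugation.) The function $v(t)=S(-t)u(t)$ satisfies
\begin{equation}\label{int}
v(t)=u_0-i\kappa\int_0^t\cT_\tau\big(v(\tau),v(\tau),v(\tau)\big)\,d\tau,
\end{equation}
where
\[
\cT_t(f_1,f_2,f_3)=S(-t)\big[\overline{S(t)f_1}\,S(t)f_2\,S(t)f_3\big].
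\]
As in \cite{Zhou}, $W^{s,p}$ stands for the Besov space $B^s_{p,p}(\R^n)$. The main theorem of \cite{Zhou} says that \eqref{int} is locally well posed in $W^{s,p}$ when
\begin{equation}\label{old}
s>n\Big(1-\frac1p\Big),\qquad \frac{2n}{n+1}<p<2 .
\end{equation}
That paper also treats $\dot B^{n(1-1/p)}_{p,1}$ for the same $p$, and $L^p(\R)$ for $1<p<2$.

The one-dimensional theory was developed by Hyakuna. He obtained global solutions in $L^p(\R)$ for $\frac95<p<2$ \cite{H1}, unconditional well-posedness in certain Bessel potential spaces \cite{H2}, and local solutions for $2<p<4$ \cite{H3}. In higher dimensions, Dodson \cite{D1,D2} used data in critical spaces based on $L^p$, $p<2$, to prove global existence or scattering in $L^2$-based norms. We know of no improvement of \eqref{old} for $n\ge2$.

The scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ suggests the condition $s\ge\frac np-1$. We show that this regularity can be reached, and that there is a second threshold which scaling does not detect. The exact range is
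\begin{equation}\label{range}
s\ge\max\Big\{0,\frac np-1\Big\},\qquad p\ge\frac{2n}{n+4},\qquad (n,p,s)\ne(1,1,0).
\end{equation}

\begin{thm}\label{T1}
Let $n\ge1$ and $1\le p<2$, and assume \eqref{range}. For each $u_0\in W^{s,p}$ there is $T>0$ such that, for all data in a neighborhood of $u_0$, equation \eqref{int} has a solution $v\in C([0,T],W^{s,p})$, which is a Lipschitz function of the datum. It is the only such solution with
\[
S(t)v\in L^{n+2}([0,T]\times\R^n)\ \text{ if } n\ge2,\qquad \partial_tv\in L^1([0,T],W^{s,p})\ \text{ if } n=1 .
\]
If $s>\frac np-1$, one time $T=T(R)$ serves for all data of norm at most $R$. The solutions with two such data $u_{01},u_{02}$ satisfy
\[
\sup_{0\le t\le T}\|v_1(t)-v_2(t)\|_{W^{s,p}}\le C(R)\|u_{01}-u_{02}\|_{W^{s,p}} .
\]
\end{thm}

In every other case the solution map is not even bounded near the origin.

\begin{thm}\label{T2}
Let $n\ge1$, $1\le p<2$ and $s\in\R$, and suppose that \eqref{range} fails. For every $\eps>0$ there are a Schwartz function $u_0$ and a time $0<t<\eps$ such that the smooth solution of \eqref{nls} exists on $[0,t]$ and
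\[
\|u_0\|_{W^{s,p}}\le\eps,\qquad \|v(t)\|_{W^{s,p}}\ge1/\eps .
\]
If $p<\frac{2n}{n+4}$ and $s\ge\frac np-1$, there are also arbitrarily small $u_0\in W^{s,p}$ for which \eqref{int} has no solution in $C([0,T],W^{s,p})$ for any $T>0$.
\end{thm}

\begin{rem}
The condition on $p$ is void for $n\le4$. It comes from the term $u_{\rm low}^2\bar u_N$, in which the conjugated factor has a high frequency $N$. Integration in time gains $N^{-2}$ on this term. Applying $S(-t)$ to it at time $t\sim1/N$ loses $N^{n(1/p-1/2)}$ in $L^p$. The two effects balance at $p=\frac{2n}{n+4}$, whatever the value of $s$.
\end{rem}

For $n\ge2$, condition \eqref{range} gives $W^{s,p}\subset H^{n/2-1}$. By Cazenave and Weissler \cite{CW}, problem \eqref{nls} then has a maximal solution $u\in C([0,T^*),H^{n/2-1})$ which lies in $L^{n+2}_{t,x}$ on compact time intervals. Our last result says that the $W^{s,p}$ norm creates no new blow-up.

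\begin{thm}\label{T3}
Let $n\ge2$ and $1\le p<2$, assume \eqref{range}, and let $u_0\in W^{s,p}$. Then $v\in C([0,T^*),W^{s,p})$, and the first assertion of Theorem \ref{T1} holds for every $T<T^*$. If $T^*=\infty$ and $v(t)$ converges in $H^{n/2-1}$ as $t\to\infty$, then $v(t)$ converges in $W^{s,p}$.
\end{thm}

\begin{rem}
Global existence and scattering in $H^{n/2-1}$ are known for data that are small in that space \cite{CW}. For $\kappa=1$ they are known for all data if $n=2$ \cite{D3} or $n=4$ \cite{RV}. Hence the defocusing problem in dimensions $2$ and $4$ is globally well posed and scatters in $W^{s,p}$ for all $1\le p<2$ and $s\ge\frac np-1$. The preprint of Su and Zhao \cite{SZ}, which covers $H^\sigma(\R^3)$ for $\sigma>\frac12$, gives the same conclusion for $n=3$ and $s>\frac3p-1$. We do not settle the large data global problem for $n=3$, $s=\frac3p-1$, or for $n=1$.
\end{rem}

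\begin{rem}
From \cite{Zhou} we take the $L^1$ bound for $\cT_t$, its interpolation with $L^2$ bounds, and the use of norms of $\partial_tv$. The case $n=1$, $p>1$ of Theorem \ref{T1} is a Besov variant of the $L^p$ theorem there. Potentials with integrable Fourier transform were used in this setting by Jensen \cite{J} and by Soffer and Wu \cite{SW}. Normal forms go back to Shatah \cite{Sh}. For $s<\frac np-1$ we use the small dispersion method of Christ, Colliander and Tao \cite{CCT} and the creation of a zero mode as in \cite{CDS}. The remaining one-dimensional counterexamples rest on the modified scattering of Hayashi and Naumkin \cite{HN}.
\end{rem}

Throughout, $\|\cdot\|_p$ is the norm of $L^p(\R^n)$, $\hat f=\cF f=\int e^{-ix\cdot\xi}f\,dx$, and
\[
\theta=\theta_p=\frac2p-1,\qquad s_c=\frac np-1 .
\]
Thus $p\ge\frac{2n}{n+4}$ means $n\theta\le4$. Fix a real radial $\varphi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ on the unit ball. Put $P_{\le N}=\varphi(D/N)$ and $\dot P_N=P_{\le N}-P_{\le N/2}$. Set $P_1=P_{\le1}$ and $P_N=\dot P_N$ for $N=2,4,\dots$. Then $\|f\|_{W^{s,p}}$ is the $\ell^p$ norm of the sequence $N^s\|P_Nf\|_p$. We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $n$ and on the exponents.

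\section{Key Lemmas}
We say that $f$ \emph{has frequency} $N\in\{1,2,4,\dots\}$ if $\hat f$ is supported in $\{N/2\le|\xi|\le2N\}$, or in $\{|\xi|\le2\}$ when $N=1$. The $L^1$ and $L^2$ estimates below remain true when these sets are enlarged by a factor of two. After inserting smooth cutoffs, we may therefore apply multilinear complex interpolation \cite[Theorem 4.4.1]{BL} to them.

For $t>0$ and $j\in\mathbb Z$ put
\[
\|f\|_{p,t}=\|S(-t)f\|_p,\qquad \|f\|_{A_j}=\big\|\cF\big(e^{-ij|x|^2/4t}f\big)\big\|_1 .
\]
Clearly $\|f\|_\infty\lesssim\|f\|_{A_j}=\|\bar f\|_{A_{-j}}$ and $\|fg\|_{A_{j+k}}\lesssim\|f\|_{A_j}\|g\|_{A_k}$. By \eqref{kernel},
\begin{equation}\label{Aj}
\|f\|_{A_j}=c_jt^{-n/2}\|S(-t/j)f\|_1\qquad(j\ne0).
\end{equation}
These facts give the case $p=1$ of
\begin{equation}\label{pot}
\|Vh\|_{p,t}\lesssim\|V\|_{A_0}^\theta\|V\|_\infty^{1-\theta}\|h\|_{p,t},\qquad
\|V\bar h\|_{p,t}\lesssim\|V\|_{A_2}^\theta\|V\|_\infty^{1-\theta}\|h\|_{p,t}.
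\end{equation}
The case $p=2$ is trivial, and $1<p<2$ follows by interpolation. If $\hat f$ is supported in a ball of radius $O(N)$, with any center and any $N>0$, then for $1\le p\le2$
\begin{gather}
\|S(\tau)f\|_p\lesssim(1+|\tau|N^2)^{n/2}\|f\|_p,\label{loss}\\
\|f\|_{A_0}\lesssim N^{n/p}\|f\|_{p,t},\qquad
\|f\|_\infty\lesssim N^{n/p}(1+tN^2)^{-n\theta/2}\|f\|_{p,t}.\label{bern}
\end{gather}
The first is the usual $L^1$ bound for the localized kernel. The others follow from the Hausdorff--Young, Bernstein and dispersive inequalities.

In the rest of this section $f_1,f_2,f_3$ have frequencies $N_1,N_2,N_3$. We list these frequencies in increasing order as $L\le M\le N$, and call the corresponding functions $f,g,h$. The product $F=\bar f_1f_2f_3$ has one of two forms. Either $F=Vh$ with $V=\bar fg$ or $V=f\bar g$, and we set $j=0$; or $F=V\bar h$ with $V=fg$, and we set $j=2$. We define a set of exceptional times by
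\[
I_*=[64N^{-2},M^{-2}]\ \text{ if } N_1\ge2^{10}\max\{N_2,N_3\},\qquad I_*=\emptyset\ \text{ otherwise.}
\]

\begin{lem}\label{L1}
For $n\ge1$, $t>0$ and $1\le p\le2$,
\begin{align}
\|V\|_{A_j}&\lesssim\min\{t^{-n},L^n(M+t^{-1/2})^n\}\|f\|_{1,t}\|g\|_{1,t},\label{V1}\\
\|V\|_{A_j}&\lesssim(L+t^{-1/2})^{n/2}(M+t^{-1/2})^{n/2}\|f\|_2\|g\|_2,\label{V2}\\
\|F\|_{p,t}&\lesssim(LM)^{n/p}(N/M)^{n\theta/2}\textstyle\prod_i\|f_i\|_{p,t},\label{Fall}\\
\|F\|_{p,t}&\lesssim(LM)^{n/p}(1+tLM)^{-n\theta}\textstyle\prod_i\|f_i\|_{p,t}\qquad(t\notin I_*).\label{Fgood}
\end{align}
\end{lem}
\begin{proof}
The bound $t^{-n}$ in \eqref{V1} is Zhou's lemma. It follows from \eqref{Aj} and $\|V\|_{A_j}\lesssim\|f\|_{A_1}\|g\|_{A_1}$. The other bound follows from $\|V\|_{A_j}\lesssim\|f\|_{A_0}\|g\|_{A_j}$, from \eqref{bern}, and from
\[
\|g\|_{A_2}=c\,t^{-n/2}\|S(t/2)S(-t)g\|_1\lesssim t^{-n/2}(1+tM^2)^{n/2}\|g\|_{1,t}.
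\]

For \eqref{V2}, split $f$ and $g$ into pieces $f_\alpha,g_\beta$ with Fourier supports in disjoint cubes of side $t^{-1/2}$. Each resulting piece $V_{\alpha\beta}$ of $V$ has Fourier support in a ball of radius $O(t^{-1/2})$. Hence
\[
\|V_{\alpha\beta}\|_{A_j}\lesssim t^{-n/2}\|V_{\alpha\beta}\|_1\le t^{-n/2}\|f_\alpha\|_2\|g_\beta\|_2 ,
\]
where for $j=2$ we used \eqref{Aj} and \eqref{loss}. Summing by the Cauchy--Schwarz inequality gives \eqref{V2}.

For $p=2$, \eqref{Fall} and \eqref{Fgood} follow from Bernstein's inequality. By interpolation it remains to treat $p=1$. Normalize $\|f_i\|_{1,t}=1$. If $j=0$, then $\|F\|_{1,t}\lesssim\|V\|_{A_0}\lesssim\min\{t^{-n},(LM)^n\}$, which gives both estimates.

Let $j=2$. We have $\|F\|_{1,t}\lesssim\|V\|_{A_2}$. We also have $\|F\|_{1,t}\lesssim\|V\|_{A_0}\|\bar h\|_{1,t}$, where $\|\bar h\|_{1,t}=\|S(2t)S(-t)h\|_1$. Thus
\begin{equation}\label{three}
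\|F\|_{1,t}\lesssim\min\big\{t^{-n},\ L^n(M+t^{-1/2})^n,\ (LM)^n(1+tN^2)^{n/2}\big\}.
\end{equation}
Using the second entry for $t\ge(MN)^{-1}$ and the third for smaller $t$, we get \eqref{Fall}. If $t\notin I_*$, then $N\lesssim M$, or $t\ge M^{-2}$, or $t\lesssim N^{-2}$. In each case \eqref{Fall} or \eqref{three} gives the bound $(LM)^n$. Together with the bound $t^{-n}$, this is \eqref{Fgood}.
\end{proof}

We shall use the Strichartz estimates \cite{KT}
\[
\|S(t)f\|_{L^a_tL^b_x}\lesssim\|f\|_2,\qquad \tfrac2a+\tfrac nb=\tfrac n2,\quad a,b\ge2,\quad(a,b,n)\ne(2,\infty,2),
\]
together with their inhomogeneous versions. We also use the bilinear estimate (\cite{B}, \cite[Theorem 4.18]{KV}): for $n\ge2$ and $f,h$ of frequencies $L\le N$,
\begin{equation}\label{bil}
\|S(t)f\,S(t)h\|_{L^2_{t,x}}\lesssim L^{n/2-1}(L/N)^{1/2}\|f\|_2\|h\|_2 .
\end{equation}

\begin{lem}\label{L2}
If $n\ge2$ and $0\le n\theta\le1$, there is $\delta>0$ such that
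\[
\int_0^\infty\|\cT_t(f_1,f_2,f_3)\|_p\,dt\lesssim(LM)^{s_c}(L/N)^\delta\prod_i\|f_i\|_p .
\]
\end{lem}
\begin{proof}
First let $p=2$. If $n\ge3$, the endpoint Strichartz estimate and Bernstein's inequality give $\|S(t)g\|_{L^2L^\infty}\lesssim M^{n/2-1}\|g\|_2$. With \eqref{bil}, this proves the claim with exponent $\delta_0=\frac12$. If $n=2$, we place $S(t)g$ in $L^3L^6$ and use
\[
\|S(t)fS(t)h\|_{L^{3/2}L^3}\le\|S(t)fS(t)h\|_{L^2L^2}^{1/3}\big(\|S(t)f\|_{L^{8/3}L^8}\|S(t)h\|_{L^{8/3}L^8}\big)^{2/3}.
\]
This proves the claim with exponent $\delta_0=\frac16$.

Next let $\|f_i\|_1=1$. By \eqref{Fgood}, \eqref{Fall} and \eqref{three},
\begin{align*}
\int_0^\infty\|\cT_t\|_1\,dt&\lesssim(LM)^{n-1}+L^n\int_0^{M^{-2}}\min\{t^{-n/2},(MN)^{n/2}\}\,dt\\
&\lesssim(LM)^{n-1}(N/L)^{n/2-1}\log(2N/L).
\end{align*}
For $n\theta\le1$ we have $\theta(\frac n2-1)<(1-\theta)\delta_0$, so interpolation finishes the proof.
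\end{proof}

\begin{lem}\label{L3}
Let $n\ge2$ and $n\theta>1$. There is a function $k$, depending on $L$ and $M$, such that $\|F\|_{p,t}\lesssim k(t)\prod_i\|f_i\|_{p,t}$ for $t\notin I_*$, and
\[
\int_0^\infty k(t)\,dt\lesssim(LM)^{s_c}(L/M)^\delta .
\]
Here $\delta>0$ if $p>1$, and $\delta=0$ if $p=1$.
\end{lem}
\begin{proof}
Write $\tau=tLM$. By \eqref{Fgood} we may use $k_1=(LM)^{n/p}(1+\tau)^{-n\theta}$, which settles the case $p=1$. Let $p>1$. The integrals of $k_1$ over $t\le M^{-2}$ and over $t\ge L^{-2}$ obey the required bound with $\delta=1$ and $\delta=n\theta-1$ respectively.

For $M^{-2}\le t\le L^{-2}$, normalize $\|f\|_{p,t}=\|g\|_{p,t}=1$. Interpolating \eqref{V1} with \eqref{V2}, and using \eqref{bern}, we find
\[
\|V\|_{A_j}\lesssim t^{-n/p}(tM^2)^{n(1-\theta)/4},\qquad\|V\|_\infty\lesssim(LM)^{n/p}(tM^2)^{-n\theta/2}.
\]
Put $\gamma=n\theta(1-\theta)/4>0$. By \eqref{pot}, on this interval we may also use
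\[
k_2=(LM)^{n/p}\tau^{-n\theta/p}(tM^2)^{-\gamma}=(LM)^{n/p}\tau^{-n\theta/p-\gamma}(L/M)^\gamma .
\]
There we take $k=k_1^{1-\eps}k_2^\eps$. If $\eps$ is small, the resulting integral in $\tau$ converges at $0$ and at $\infty$, and we gain $(L/M)^{\eps\gamma}$.
\end{proof}

Away from $t=0$, the two lower frequencies can be measured in a weaker norm than the highest one.

\begin{lem}\label{L4}
Let $n\ge2$, $1\le q\le r\le2$ and $\tau\ge t_1>0$, and let $J\subset[\tau,2\tau]$ be an interval. Then
\[
\int_J\|\cT_t(f_1,f_2,f_3)\|_q\,dt\le C(t_1)|J|^{\theta_q}\tau^{-n\theta_r}(LM)^{\frac nr-1+\theta_q-n\theta_r}\|f\|_r\|g\|_r\|h\|_q .
\]
\end{lem}
\begin{proof}
For $(r,q)=(1,1)$ and $(2,1)$, combine \eqref{pot} with \eqref{V1} and \eqref{V2} respectively. For $(r,q)=(2,2)$, use Lemma \ref{L2}. The exponents are affine in $(1/r,1/q)$, so interpolation gives the general case.
\end{proof}

For a Banach space $Z$ and an interval $J$ with left endpoint $t_0$, let $AC(J,Z)$ consist of the functions
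\[
\alpha(t)=\alpha(t_0)+\int_J1_{\{\tau<t\}}\alpha'(\tau)\,d\tau,\qquad
\|\alpha\|_{AC}=\|\alpha(t_0)\|_Z+\|\alpha'\|_{L^1(J,Z)}<\infty .
\]
By this formula and Minkowski's inequality, every space-time estimate above extends to time-dependent arguments measured in $AC$ norms. We call this \emph{transference}.

\section{Proof of Theorem \ref{T1}}
We first assume $n\ge2$, so that $s\ge s_c>0$ and $0<n\theta\le4$. The case $n=1$ is treated at the end of the section.

We use two spaces of functions on $[0,T]$ which have frequency $N$ at each time. The space $\cA_N$ has the norm $\|S(-t)a\|_{AC([0,T],L^p)}$. If $n\theta\le1$, we put $\cB_N=\{0\}$. If $n\theta>1$, then $\cB_N$ consists of those $b\in C([0,T],L^p)$ of frequency $N$ which vanish for $t\le2N^{-2}$, with the norm
\[
\|b\|_{\cB_N}=\sup_t\big(\|b(t)\|_{p,t}+\|\bar b(t)\|_{p,t}\big).
\]
Let $X_N=\cA_N+\cB_N$ be the sum space. For a parameter $0<\mu\le1$ we define a Banach space $X$ by
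\[
\|u\|_X=\Big(\sum_N\omega(N)^p\|P_Nu\|_{X_N}^p\Big)^{1/p},\qquad\omega(N)=N^{s_c}+\mu N^s .
\]
If $u\in X$, then $S(-t)u\in C([0,T],W^{s,p})$, with norm at most $\mu^{-1}\|u\|_X$. Also
\begin{gather}
\|S(t)f\|_X\le\|f\|_{W^{s_c,p}}+\mu\|f\|_{W^{s,p}},\label{free}\\
\|u\|_{L^\infty H^{n/2-1}}+\|u\|_{L^{n+2}_{t,x}}\lesssim\|u\|_X .\label{emb}
\end{gather}
Only the $L^{n+2}_{t,x}$ bound needs comment. Since $p\le2$, the Littlewood--Paley inequality reduces it to $\|u\|_{L^{n+2}_{t,x}}\lesssim N^{s_c}\|u\|_{X_N}$. On $\cA_N$ this follows from the Strichartz and Bernstein inequalities. If $\|b\|_{\cB_N}=1$, then by \eqref{bern}
\[
\|b(t)\|_{n+2}^{n+2}\le\|b(t)\|_2^2\|b(t)\|_\infty^n\lesssim N^{(n+2)s_c+2}(1+tN^2)^{-n^2\theta/2},
\]
and we can integrate because $n^2\theta/2>1$.

Put $\cD G(t)=\int_0^tS(t-\tau)G(\tau)\,d\tau$ and $\cN(u_1,u_2,u_3)=-i\kappa\cD(\bar u_1u_2u_3)$. By \eqref{emb} we have $X\subset L^3_{t,x}$, so $\cN$ is continuous from $X^3$ into distributions.

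\begin{lem}\label{L5}
Uniformly in $T$ and $\mu$, we have $\|\cN(u_1,u_2,u_3)\|_X\lesssim\prod_i\|u_i\|_X$.
\end{lem}
\begin{proof}
We claim that for $u_i\in X_{N_i}$ and all dyadic $K$,
\begin{equation}\label{dyad}
\|P_K\cD(\bar u_1u_2u_3)\|_{X_K}\lesssim(LM)^{s_c}(L/M)^\delta\prod_i\|u_i\|_{X_{N_i}},
\end{equation}
where $0\le\delta\le1$, and $\delta>0$ unless $p=1$. This implies the lemma. Indeed, the left side vanishes unless $K\le8N$, and then $\omega(K)\lesssim(K/N)^{s_c}\omega(N)$. The sum in $K$ and $N$ is therefore controlled by Young's inequality. The sum in $L$ and $M$ is controlled by
\[
\sum_{L\le M}(L/M)^\delta c_Ld_M\lesssim\|c\|_{\ell^p}\|d\|_{\ell^p}.
\]

To prove \eqref{dyad}, note that $\|P_K\cD G\|_{\cA_K}\lesssim\int_0^T\|G\|_{p,t}\,dt$. If $n\theta\le1$, we apply Lemma \ref{L2} and transference. If $n\theta>1$ and $I_*=\emptyset$, we apply Lemma \ref{L3}. There remains the case
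\[
1<n\theta\le4,\qquad N=N_1\ge2^{10}M .
\]

Choose a smooth function $0\le\zeta\le1$ which equals $1$ on $I_*$, is supported in $[32N^{-2},2M^{-2}]$, and satisfies $\int|\zeta'|\le2$. Lemma \ref{L3} handles $(1-\zeta)\bar u_1u_2u_3$. Write $u_i=a_i+b_i$ with $a_i\in\cA_{N_i}$ and $b_i\in\cB_{N_i}$, and assume that these six functions have norm at most $1$. On the support of $\zeta$ we have $b_2=b_3=0$, so
\[
\zeta\bar u_1u_2u_3=\zeta\bar b_1a_2a_3+\zeta\bar a_1a_2a_3 .
\]
For the first term, \eqref{pot} and \eqref{bern} give
\[
\int_0^T\|\zeta\bar b_1a_2a_3\|_{p,t}\,dt\lesssim\int_0^T\zeta\,\|a_2a_3\|_{A_0}\|\bar b_1\|_{p,t}\,dt\lesssim M^{-2}(LM)^{n/p}=(LM)^{s_c}\frac LM .
\]

In the second term we integrate by parts in time. On the Fourier side, $\cT_t$ carries the factor $e^{it\Omega}$, where
\[
\Omega=|\xi_2+\xi_3-\xi_1|^2+|\xi_1|^2-|\xi_2|^2-|\xi_3|^2 .
\]
For the present frequencies $\Omega\ge N^2/5$. Define
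\begin{equation}\label{Bdef}
B(f_1,f_2,f_3)=\frac1{(2\pi)^{3n}}\int\frac{e^{ix\cdot(\xi_2+\xi_3-\xi_1)}}{i\Omega}\,\overline{\hat f_1(\xi_1)}\hat f_2(\xi_2)\hat f_3(\xi_3)\,d\xi_1d\xi_2d\xi_3 .
\end{equation}
On the support of the integrand, $1/(i\Omega)=N^{-2}m(\xi_1/N,\xi_2/N,\xi_3/N)$ for a fixed $m\in C_c^\infty$. Hence $B$ is an integral of products of translates of $\bar f_1,f_2,f_3$ against a measure of total variation $O(N^{-2})$. The norms $\|\cdot\|_{p,t}$ are translation invariant. We apply \eqref{Fall} to $B$. To $\bar B$ we apply \eqref{bern} and the first inequality in \eqref{pot}, with the translates of $\bar f_2$ and $\bar f_3$ forming the potential. The result is
\begin{equation}\label{Best}
\begin{split}
\|B\|_{p,t}+\|\bar B\|_{p,t}&\lesssim N^{-2}(LM)^{n/p}\Big(\frac NM\Big)^{n\theta/2}\prod_i\|f_i\|_{p,t}\\
&\le(LM)^{s_c}\frac LM\prod_i\|f_i\|_{p,t}.
\end{split}
\end{equation}
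The last step is the only place where $n\theta\le4$ is used.

Put $\dot a_i=S(t)\partial_t(S(-t)a_i)$. Differentiating $\zeta S(-t)B(a_1,a_2,a_3)$ in time, we obtain
\[
\cD(\zeta\bar a_1a_2a_3)=\zeta B(a_1,a_2,a_3)-\cD G,
\]
where
\[
G=\zeta'B(a_1,a_2,a_3)+\zeta\big[B(\dot a_1,a_2,a_3)+B(a_1,\dot a_2,a_3)+B(a_1,a_2,\dot a_3)\big].
\]
By \eqref{Best}, $\int_0^T\|G\|_{p,t}\,dt\lesssim(LM)^{s_c}L/M$. Finally, $P_K(\zeta B)$ is zero unless $K\ge N/4$, and in that case it vanishes for $t\le2K^{-2}$. So it belongs to $\cB_K$, and \eqref{Best} bounds its norm. This proves \eqref{dyad}.
\end{proof}

Lemma \ref{L5} solves the problem for small data. It provides no small factor as $T\to0$, so for large data we invert a linearized operator. Let $\|u_0\|_{W^{s,p}}\le R$ with $R\ge1$, and let $T\le1$. For a dyadic number $K_0$ put
\[
U=S(t)P_{\le K_0}u_0,\qquad\cV w=-i\kappa(2|U|^2w+U^2\bar w),\qquad\cL=\cD\cV .
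\]

\begin{lem}\label{L6}
We have $\|\cN(U,U,U)\|_X\le C(R,K_0)T$. There is $\Lambda=\Lambda(R)$, independent of $K_0$ and $\mu$, such that $\|(1-\cL)^{-1}\|_{X\to X}\le\Lambda$ whenever $T\le T(R,K_0)$.
\end{lem}
\begin{proof}
In this proof $C'$ denotes constants depending on $R$ and $K_0$. Fix an integer $m>s+n$. All derivatives of $U^2$ and $|U|^2$ of order at most $m$ are bounded by $C'$ in $L^1\cap L^\infty$. Hence $\|P_N\cV w\|_p\le C'N^{-m}\|w\|_{H^m}$, and \eqref{loss} gives
\begin{equation}\label{smooth}
\|\cL w\|_X\le C'T\|w\|_{L^\infty H^m}.
\end{equation}
The first assertion follows, since $\cN(U,U,U)=\frac13\cL U$.

For $N\gg K_0$, the function $\cV S(t)P_Nf$ has Fourier support in $|\xi|\sim N$. By \eqref{bil}, its $L^2_{t,x}$ norm is at most $C'N^{-1/2}\|P_Nf\|_2$. For the remaining $N$ this bound is trivial, as $T\le1$. Orthogonality and Minkowski's inequality yield
\[
\|\cV\cD G\|_{L^1H^{\sigma+1/2}}\le C'\|G\|_{L^1H^\sigma}\qquad(0\le\sigma\le m).
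\]
Moreover $\cV$ maps $X$ to $L^1L^2$ by \eqref{emb}, and $\cD$ maps $L^1H^m$ to $L^\infty H^m$. Let $k=2m+2$. Then \eqref{smooth} shows that $\cL^k=\cL\,\cD(\cV\cD)^{2m}\cV$ has norm at most $C'T$ on $X$. On the other hand, $\|\cL\|\lesssim R^2$ by Lemma \ref{L5}. If $C'T\le\frac12$, the lemma follows from
\[
(1-\cL)^{-1}=(1+\cL+\dots+\cL^{k-1})(1-\cL^k)^{-1}.\qedhere
\]
\end{proof}

The function $u=U+w$ solves \eqref{nls} with datum $f$ exactly when
\begin{equation}\label{fix}
w=(1-\cL)^{-1}\big[S(t)(f-P_{\le K_0}u_0)+\cN(U,U,U)+\mathcal Q(w)\big],
\end{equation}
where $\mathcal Q$ collects the terms that are quadratic or cubic in $w$. By Lemma \ref{L5}, $\mathcal Q$ has Lipschitz constant at most $CR\varrho$ on the ball $\|w\|_X\le\varrho\le1$. Choose $\varrho=\varrho(R)$ with $CR\Lambda\varrho\le\frac12$, and put $\eta=\varrho/(8\Lambda)$. Next choose $\mu=\mu(R)$ and $K_0$ so that
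\[
\mu\|u_0-P_{\le K_0}u_0\|_{W^{s,p}}\le\eta,\qquad\|u_0-P_{\le K_0}u_0\|_{W^{s_c,p}}\le\eta .
\]
Finally choose $T=T(R,K_0)$ so that Lemma \ref{L6} applies and $\|\cN(U,U,U)\|_X\le\eta$. If $\|f-u_0\|_{W^{s,p}}\le\eta/2$, then by \eqref{free} the right side of \eqref{fix} is a contraction of the ball. This gives a solution $v\in C([0,T],W^{s,p})$, which is Lipschitz in $f$ with constant $4\Lambda/\mu$.

For uniqueness, let $u,u'\in L^\infty L^2\cap L^{n+2}_{t,x}$ be two solutions with the same datum. Their difference lies in $L^a_{t,x}$, where $a=2(n+2)/n$, and the Strichartz estimate gives
\[
\|u-u'\|_{L^a_{t,x}}\lesssim\big(\|u\|_{L^{n+2}_{t,x}}^2+\|u'\|_{L^{n+2}_{t,x}}^2\big)\|u-u'\|_{L^a_{t,x}} .
\]
Subdividing the time interval shows that $u=u'$.

If $s>s_c$, then $K_0$, and hence $T$, can be chosen to depend only on $R$. The local Lipschitz bound then holds on the whole ball of radius $R$, by uniqueness and convexity. This proves the theorem for $n\ge2$.

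\medskip
Now let $n=1$ and $T\le1$. It is enough to prove that, for some $\delta>0$,
\begin{equation}\label{oneD}
\int_0^T\|\cT_t(f_1,f_2,f_3)\|_{W^{s,p}}\,dt\lesssim T^\delta\prod_i\|f_i\|_{W^{s,p}} .
\end{equation}
Indeed, by transference the nonlinear term then extends from smooth functions to $AC([0,T],W^{s,p})$, and all assertions follow by contraction in that space. We estimate dyadic pieces, with the notation of Section 2.

If $p=1$, then $s>0$. Put $\delta=\frac12\min\{s,1\}$. By \eqref{pot} and \eqref{V1},
\[
\|\cT_t\|_1\lesssim t^{-1}(tM^2)^\delta\prod_i\|f_i\|_1 ,
\]
and summation gives \eqref{oneD}.

Let $p>1$, and let $J=[\tau,2\tau]$ with $\tau\le1$. By \eqref{V1} and the $L^6_{t,x}$ Strichartz estimate,
\[
\int_J\|P_K\cT_t\|_1\,dt\lesssim\prod_i\|f_i\|_1,\qquad\int_J\|P_K\cT_t\|_2\,dt\lesssim\tau^{1/4}\prod_i\|f_i\|_2 .
\]
If $\min\{K,L\}\le2^{-10}N$, the second bound gains a factor $N^{-1/2}$. To see this, cut each $\hat f_i$ into $O(1)$ pieces supported in intervals of length $N/100$. In a nonzero term two of the three intervals are at distance at least $N/100$, for otherwise all input and output frequencies would exceed $N/8$ in modulus. By Plancherel's theorem and the change of variables $(\xi,\xi')\mapsto(\xi+\xi',\xi^2+\xi'^2)$, the product of the two corresponding normalized waves is $O(N^{-1/2})$ in $L^2_{t,x}$. We place the third wave in $L^4L^\infty$.

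Interpolating, and summing over $\tau=T/2,T/4,\dots$, we get
\[
\int_0^T\|P_K\cT_t\|_p\,dt\lesssim T^\delta\prod_i\|f_i\|_p,\qquad\delta=(1-\theta)/4,
\]
with an extra factor $N^{-\delta}$ unless $K\sim L\sim M\sim N$. Since $s\ge0$, these bounds, multiplied by $K^s$, are summable over all $K\le8N$ and $L\le M\le N$. This proves \eqref{oneD} and Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2}}
If \eqref{range} fails, we are in one of the following three cases.

\medskip\noindent\textbf{Case 1: $s\ge s_c$ and $p<p_0:=\frac{2n}{n+4}$.}
Here $n\ge5$. Define $s_0<s$ by $s_0-n/p_0=s-n/p$. Then $W^{s,p}\subset W^{s_0,p_0}$, and $(s_0,p_0)$ satisfies \eqref{range}. We shall use well-posedness at this endpoint to isolate the cubic term.

Apply Lemma \ref{L5} with the exponents $(s_0,p_0)$ and $T=\mu=1$. Every datum $f$ of size $O(\eps)$ in $W^{s_0,p_0}$ has a solution
\begin{equation}\label{expand}
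v[f](t)=f-i\kappa\int_0^t\cT_\tau(f,f,f)\,d\tau+\mathcal R[f](t).
\end{equation}
The trilinear term is bounded from $(W^{s_0,p_0})^3$ to $C([0,1],W^{s_0,p_0})$, and $\mathcal R$ has Lipschitz constant $O(\eps^4)$ in these norms.

Fix nonzero Schwartz functions $\phi$ and $H$. We require that $\phi$ be real and have frequency $1$, and that $\hat H$ be supported in $\{\frac12<|\xi|<2\}$. For large dyadic $N$ put
\[
H_N=N^{n/2}H(Nx),\qquad g_N=-N^{-s_0}\Delta H_N,\qquad t_N=1/N .
\]
Since $n/p_0=n/2+2$, the functions $g_N$ are bounded in $W^{s,p}$. Define
\[
z_N=S(-2t_N)\bar H_N,\qquad\ell_N(f)=N^{s_0}\int f\,\bar z_N\,dx .
\]
The function $z_N$ has frequency $N$. It is bounded in $L^2$ and, by \eqref{kernel}, in $L^\infty$. Consequently
\begin{equation}\label{ell}
|\ell_N(f)|\lesssim\|f\|_{W^{s_0,p_0}},\qquad|\ell_N(f)|\lesssim N^{s_0-s}\|f\|_{W^{s,p}} .
\end{equation}

With $B$ as in \eqref{Bdef}, we have
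\[
Q_N:=\int_0^{t_N}\cT_t(g_N,\phi,\phi)\,dt=\Big[S(-t)B\big(S(t)g_N,S(t)\phi,S(t)\phi\big)\Big]_{t=0}^{t=t_N}.
\]
Here $\Omega^{-1}=(2|\xi_1|^2)^{-1}+O(N^{-3})$. Young's inequality on the Fourier side gives
\[
2iN^{s_0}Q_N=S(-t_N)\big[(S(t_N)\phi)^2\,S(-t_N)\bar H_N\big]-\phi^2\bar H_N+O_{L^2}(N^{-1}).
\]
Since $\|H_N\|_1\to0$, it follows that
\[
2i\ell_N(Q_N)=\int(S(t_N)\phi)^2\,|S(t_N)H_N|^2\,dx+o(1).
\]
By \eqref{kernel}, $|S(t_N)H_N(x)|=(4\pi)^{-n/2}|\cF(e^{i|y|^2/4N}H)(x/2)|$. Also $S(t_N)\phi\to\phi$ uniformly, and $\phi$ is real analytic. Therefore
\begin{equation}\label{lower}
2i\ell_N(Q_N)\longrightarrow(4\pi)^{-n}\int\phi(x)^2|\hat H(x/2)|^2\,dx>0 .
\end{equation}

Let $\mathcal O$ be the open ball in $W^{s,p}$ with center $\eps\phi$ and radius $\eps^2$. For integers $m\ge1$ put
\[
\mathcal O_m=\Big\{f\in\mathcal O:\sup_{0\le t\le1/m}\|v[f](t)\|_{W^{s,p}}\le m\Big\}.
\]
This set is closed in $\mathcal O$, by continuous dependence in $W^{s_0,p_0}$ and Fatou's lemma. We claim that it has empty interior if $\eps$ is small.

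Otherwise there are $f\in\mathcal O$ and $\eta>0$ such that $f+i^k\eta g_N\in\mathcal O_m$ for all $N$ and $k=0,1,2,3$. Consider
\[
Y_N=\frac14\sum_{k=0}^3i^k\,v[f+i^k\eta g_N](t_N).
\]
Recall that $\cT_t$ is antilinear in its first argument and linear in the others. Thus only one of the linear and cubic terms from \eqref{expand} survives this average. In $W^{s_0,p_0}$ we get
\[
Y_N=-i\kappa\eta\int_0^{t_N}\cT_t(g_N,f,f)\,dt+O(\eps^4\eta)=-i\kappa\eps^2\eta\,Q_N+O(\eps^3\eta).
\]
By \eqref{lower} and the first bound in \eqref{ell}, $|\ell_N(Y_N)|\ge c\eps^2\eta$ for large $N$. But the second bound in \eqref{ell} gives $|\ell_N(Y_N)|\lesssim mN^{s_0-s}\to0$. This proves the claim.

The set $\mathcal O\setminus\mathcal O_m$ is open and nonempty, so it contains Schwartz functions. Their solutions are smooth by the usual persistence of regularity. This gives norm inflation.

By Baire's theorem, some $f\in\mathcal O$ lies in no $\mathcal O_m$. For this $f$ there is no solution in $C([0,T],W^{s,p})$, because such a solution would coincide with $v[f]$. The last point is the known uniqueness in $C([0,T],H^{n/2-1})$, whose proof we recall. For two solutions $u,u'$, split $|u|^2+|u'|^2\in C([0,T],L^{n/2})$ into a part that is small in $L^\infty L^{n/2}$ and a bounded part. The difference $w=u-u'$ lies in $\mathcal Y=L^\infty L^2\cap L^2L^{2n/(n-2)}$ by Sobolev embedding. The endpoint Strichartz estimate gives $\|w\|_{\mathcal Y}\le(\frac12+CT)\|w\|_{\mathcal Y}$, so $w=0$ on successive short intervals.

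\medskip\noindent\textbf{Case 2: $s<s_c$.}
Let $[f]=(\sum_{N\in2^{\mathbb Z}}N^{sp}\|\dot P_Nf\|_p^p)^{1/p}$. This quantity is lower semicontinuous under convergence of tempered distributions. Put $\phi_\tau=\phi e^{-i\kappa\tau|\phi|^2}$. We first show that there is no constant $C$ with
\begin{equation}\label{false}
[\phi_\tau]\le C[\phi]\qquad\text{for all }\tau>0,\ \hat\phi\in C_c^\infty(\R^n\setminus\{0\}).
\end{equation}

Let $s>0$ and $\phi\ne0$. Then \eqref{false} would make $\{\phi_\tau\}$ bounded in $W^{s,p}$, hence relatively compact in $L^p_{\rm loc}$. By analyticity $\nabla|\phi|^2\ne0$ almost everywhere, so $\phi_\tau\to0$ weakly as $\tau\to\infty$. This contradicts $|\phi_\tau|=|\phi|$.

Let $s\le0$. Take $\phi=f\,(e^{iNx_1}+e^{2iNx_1})$ with $\hat f\in C_c^\infty$. As $N\to\infty$, we have $[\phi]\lesssim N^s\|f\|_p$, and $\phi_\tau$ converges weakly to $fG(\tau|f|^2)$, where
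\[
G(z)=\frac1{2\pi}\int_0^{2\pi}(e^{iy}+e^{2iy})e^{-i\kappa z(2+2\cos y)}\,dy=-i\kappa z+O(z^2).
\]
For $s<0$ this contradicts \eqref{false}.

For $s=0$ it gives $[fG(\tau|f|^2)]\lesssim\|f\|_p$, which extends to all $f\in L^p$ by density. Fix $\tau$ with $G(\tau)\ne0$, and let $Q$ be the unit cube. We obtain $[f]\lesssim1$ whenever $|f|=1_Q$. Every function with $|f|\le1_Q$ is the average of two such functions, so it obeys the same bound. Now take a nonzero $\chi\in C_c^\infty(Q)$ with $0\le\chi\le\frac12$, and put
\[
f=\chi\prod_{k=1}^m\big(1+im^{-1/2}\cos(4^kNx_1)\big).
\]
Then $|f|\le1_Q$. The coefficient of $e^{i4^kNx_1}$ in the product is $\frac i2m^{-1/2}$. Testing against $\chi e^{i4^kNx_1}$ shows that $\|\dot P_{4^kN}f\|_p\gtrsim m^{-1/2}$ for large dyadic $N$. Thus $[f]\gtrsim m^{1/p-1/2}$, which is unbounded in $m$. So \eqref{false} fails for every $s$.

Fix $\phi$ and $\tau$ as in \eqref{false} with $[\phi_\tau]>\eps^{-2}[\phi]$, and put $a=\eps/[\phi]$. Let $y$ solve
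\[
iy_t+\nu^2\Delta y=\kappa|y|^2y,\qquad y(0)=\phi .
\]
The function $\phi_t$ solves this equation up to an error $O(\nu^2)$ in the algebra $H^n$. By Gronwall's inequality, $y$ exists on $[0,\tau]$ for small $\nu$, and $S(-\nu^2\tau)y(\tau)\to\phi_\tau$ in $H^n$ as $\nu\to0$.

For dyadic $\lambda\to\infty$ put $\nu=\lambda^{s-s_c}/a$, which tends to $0$. Then
\[
u(t,x)=\lambda\nu^{-1}y(\lambda^2\nu^{-2}t,\lambda x)
\]
solves \eqref{nls}, and $\lambda\nu^{-1}=a\lambda^{n/p-s}$. For large $\lambda$ we have $\|u(0)\|_{W^{s,p}}=a[\phi]=\eps$. At the times $t_\lambda=\nu^2\lambda^{-2}\tau\to0$,
\[
\liminf_{\lambda\to\infty}\|v(t_\lambda)\|_{W^{s,p}}\ge a[\phi_\tau]>1/\eps .
\]

\medskip\noindent\textbf{Case 3: $n=1$, and either $s=s_c$ or $s_c<s<0$.}
Fix $\phi\ne0$ with $\hat\phi\in C_c^\infty(-1,1)$. By \cite{HN}, for small $a>0$ the solution with datum $a\phi$ satisfies $\|u(t)\|_\infty\le Cat^{-1/2}$. It is a Schwartz function at each time. Put $w=\cF(e^{ix^2/4t}v)$. Then $u=(4\pi it)^{-1/2}e^{ix^2/4t}w(t,x/2t)$, and
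\[
iw_t+\frac1{4t^2}w_{\xi\xi}=\frac\kappa{4\pi t}|w|^2w,\qquad\|w\|_\infty\le Ca .
\]
For $t\ge1$ the energy estimate gives $\|w\|_{H^5}\lesssim t^{Ca^2}\le t^{1/10}$. Hence $w-\hat v\to0$ in $L^2$, and $\partial_t|w|^2=O(t^{-3/2})$ in $H^3$. So $|w|^2=\rho+O(t^{-1/2})$ in $H^3$, for some $\rho\in H^3\subset C^2$.

Put $\Phi=\frac\kappa{4\pi}\rho\log t$. Then $\partial_t(we^{i\Phi})=O(t^{-3/2})$ in $L^2$. Therefore $\hat ve^{i\Phi}$ converges in $L^2$ to a function $W$ with $|W|^2=\rho$, and $W\ne0$ by conservation of mass. Since $\rho$ vanishes at infinity, it cannot be affine on a component of $\{\rho>0\}$. So there is an interval on which $\rho>0$ and $\rho''\ne0$.

Choose $\chi\in C_c^\infty$, supported in this interval, with $\int W\bar\chi\ne0$. Define $z_t$ by $\hat z_t=\chi e^{-i\Phi}$. Then $\int v(t)\bar z_t\,dx$ has a nonzero limit. Moreover $\|z_t\|_2\lesssim1$, and van der Corput's lemma gives $\|z_t\|_\infty\lesssim(\log t)^{-1/2}$. Thus, with $p'$ the conjugate exponent,
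\[
\Gamma(t):=\|z_t\|_{p'}^{-1}\Big|\int v(t)\bar z_t\,dx\Big|\longrightarrow\infty .
\]

By the scaling and Galilean symmetries, $\tilde v(t,x)=\lambda e^{i\beta\lambda x}v(\lambda^2t,\lambda x)$ also solves \eqref{int}. Fix $\beta_0\ge4$ such that $\operatorname{supp}\chi\subset[-\beta_0/2,\beta_0/2]$. For $\lambda\ge1$ and $\beta\ge\beta_0$,
\[
\|\tilde v(0)\|_{W^{s,p}}\lesssim a\lambda^{s-s_c}\beta^s,\qquad\|\tilde v(t/\lambda^2)\|_{W^{s,p}}\gtrsim\lambda^{s-s_c}\beta^s\,\Gamma(t).
\]
Take $\beta=\beta_0$ if $s=s_c$, and $\beta=\lambda^{(s-s_c)/|s|}$ otherwise. Then $\lambda^{s-s_c}\beta^s$ is a number in $(0,1]$ independent of $\lambda$. We choose $a$ small, then $t$ large, and then $\lambda$ large. This completes the proof of Theorem \ref{T2}.

\section{Proof of Theorem \ref{T3}}
Put $E_r=W^{n/r-1,r}$ for $1\le r\le2$. Then $E_2=H^{n/2-1}$, and $W^{s,p}\subset E_r\subset E_2$ for $p\le r\le2$. Let $T_1$ be the supremum of all $T<T^*$ with $v\in C([0,T],W^{s,p})$. By Theorem \ref{T1} and the uniqueness proved in Section 3, $T_1>0$.

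Suppose either that $T_1<T^*$, or that $T_1=\infty$ and $v(t)$ converges in $E_2$. In both cases $v(t)$ has a limit $v_*$ in $E_2$ as $t\uparrow T_1$. Fix $t_1\in(0,T_1)$. We consider intervals $J=[t_0,t_2]$ with $t_1\le t_0<T_1<t_2<T^*$ in the first case, and $J=[t_0,\infty)$ with $t_0\ge t_1$ in the second. We shall find such an interval on which $v$ is continuous in $W^{s,p}$ and has a limit in $W^{s,p}$ at the right end. This excludes the first case and proves scattering in the second.

\medskip\noindent\textbf{Step 1: from $2$ to an exponent $r<2$.}
There is a constant $C_1$, depending on $t_1$ but not on $r\in[1,2]$, such that
\begin{equation}\label{Er}
\int_{t_1}^\infty\|\cT_t(f_1,f_2,f_3)\|_{E_r}\,dt\le C_1\prod_i\|f_i\|_{E_r}.
\end{equation}
For $r=1$ this follows by summing the bound $\|\cT_t\|_1\lesssim t^{-n}\prod\|f_i\|_1$ over dyadic pieces. For $r=2$ it follows by summing Lemma \ref{L2} if $n\ge3$, and from the $L^3L^6$ Strichartz estimate if $n=2$. The other cases follow by interpolation. The constant is uniform because the $E_r$ are retracts of weighted $\ell^r(L^r)$ spaces by the same pair of maps.

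Let $\hat\psi\in C_c^\infty$. If two arguments of $\cT_t$ equal $\psi$ and the third is $f$, then, uniformly in $r$,
\begin{equation}\label{psi}
\|\cT_t\|_{E_r}\le C_\psi t^{-n}\|f\|_{E_r}.
\end{equation}
This follows from \eqref{pot}. Indeed, $|S(t)\psi|^2$ and $(S(t)\psi)^2$ are $O(t^{-n})$ in $A_0$ and $A_2$ respectively, and their Fourier supports lie in a fixed ball.

Put $R=\|v_*\|_{E_2}+1$, and take $\eps\in(0,1)$ small in terms of $C_1R$. Choose $\psi$ with $\|\psi-v_*\|_{E_2}<\eps$. Then choose $J$ so that
\[
\|v(t_0)-\psi\|_{E_2}<\eps,\qquad C_\psi\int_Jt^{-n}\,dt\le\frac\eps{10R}.
\]
By H\"older's inequality, $\|f\|_{E_r}\le\|f\|_{E_p}^{\theta_r/\theta_p}\|f\|_{E_2}^{1-\theta_r/\theta_p}$. Since $v(t_0)\in E_p$, we can choose $r\in(p,2)$ so close to $2$ that
\[
\|v(t_0)-\psi\|_{E_r}<\eps,\qquad\|\psi\|_{E_r}<R .
\]
By \eqref{Er}, \eqref{psi} and transference, the map
\[
w\longmapsto v(t_0)-\psi-i\kappa\int_{t_0}^t\cT_\tau(\psi+w,\psi+w,\psi+w)\,d\tau
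\]
is a contraction of the ball of radius $2\eps$ in $AC(J,E_r)$. Its fixed point satisfies $S(t)(\psi+w)\in L^\infty L^2\cap L^{n+2}_{t,x}$. By uniqueness, $v=\psi+w\in AC(J,E_r)$.

\medskip\noindent\textbf{Step 2: from $r$ to $p$.}
Let $Z^\sigma_q(J)$ be the space with norm
\[
\Big(\sum_NN^{\sigma q}\|P_Ny\|_{AC(J,L^q)}^q\Big)^{1/q}.
\]
Its elements are continuous in $W^{\sigma,q}$ and have a limit at the right end of $J$. By Step 1 and Minkowski's inequality, $v\in Z_r^{n/r-1}(J)$. We claim that this implies $v\in Z_q^\sigma(J)$ whenever
\[
p\le q\le r,\qquad\theta_q<n\theta_r,\qquad\sigma\ge\frac nq-1,\qquad v(t_0)\in W^{\sigma,q}.
\]

Let $J'\subset J$ be an interval with left endpoint $t'$. Expand $-i\kappa\int_{t'}^t\cT_\tau(v,v,v)\,d\tau$ into dyadic pieces. In each term, replace the first factor $P_Nv$ of highest frequency by $P_Ny$. This defines a real-linear operator $y\mapsto\mathcal My$, and $v=v(t')+\mathcal Mv$ on $J'$.

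We apply Lemma \ref{L4} with transference. The sum over $L$ and $M$ converges because $\theta_q<n\theta_r$. The sum over output frequencies $K\le8N$ converges because $\sigma>0$. For $J'\subset[\tau,2\tau]$ we obtain
\[
\|\mathcal M\|_{Z_q^\sigma(J')\to Z_q^\sigma(J')}\le C(t_1)|J'|^{\theta_q}\tau^{-n\theta_r}\|v\|_{Z_r^{n/r-1}(J)}^2 .
\]
For $J'=[\tau,\infty)$, summation over dyadic time intervals gives the bound $O(\tau^{\theta_q-n\theta_r})$. The same estimates hold with $(q,\sigma)=(r,\frac nr-1)$.

We can therefore divide $J$ into finitely many intervals on each of which $\mathcal M$ has norm at most $\frac12$, both on $Z_r^{n/r-1}$ and on $Z_q^\sigma$. The first bound shows that $v=\sum_{k\ge0}\mathcal M^kv(t')$. The second shows that this series converges in $Z_q^\sigma(J')$ if $v(t')\in W^{\sigma,q}$. Treating the intervals in order proves the claim.

Now apply the claim repeatedly, with $\theta_q=\min\{\theta_p,\frac32\theta_r\}$ and $\sigma=\frac nq-1$, replacing $r$ by $q$ each time. After finitely many steps $r=p$. One more application, with $q=p$ and $\sigma=s$, gives $v\in Z_p^s(J)$, as required.

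\medskip\noindent\textbf{Step 3: dependence on the data.}
Let $T<T^*$. Theorem \ref{T1} gives Lipschitz dependence near $u_0$ on some interval $[0,t_1]$. On a short interval $J'\subset[t_1,T]$, Lemma \ref{L4} with $q=r=p$ bounds the trilinear Duhamel term in $Z_p^s(J')$ with constant $C(t_1)|J'|^\theta$. Thus, from any initial time in $[t_1,T]$, the equation is solved by contraction with a time step depending only on $t_1$ and the $W^{s,p}$ norm. Since $v$ is bounded in $W^{s,p}$ on $[0,T]$, finitely many steps give existence and Lipschitz dependence on $[0,T]$ for all data near $u_0$. This completes the proof of Theorem \ref{T3}.

\end{document}
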